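\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathscr B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\norm}[1]{\|#1\|}

\subjclass[2020]{Primary 46B03, 46L05; Secondary 46L54, 47L20}
\keywords{primary Banach space, primary factorisation property, free group $C^*$-algebra, pure state, semicircular system}

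\begin{document}

\title{Primariness of the $C^*$-algebras of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the reduced and the full $C^*$-algebra of a countable non-abelian free group have the uniform primary factorisation property and are primary Banach spaces. The proof uses a localisation theorem for bounded operators on an arbitrary $C^*$-algebra. As further consequences, every separable simple unital $\cZ$-stable $C^*$-algebra is primary, and the algebra of bounded operators on any simple unital $C^*$-algebra has a unique maximal ideal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and organisation}

A Banach space $X$ is \emph{primary} if in every decomposition $X=Y\oplus Z$ at least one summand is isomorphic to $X$. Deciding which of the naturally occurring spaces are primary is one of the basic problems of isomorphic Banach space theory.

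Most positive answers come from a statement about all operators on $X$, the primary factorisation property (PFP). It requires $I_X$ to factor through $T$ or through $I_X-T$ whenever $T\in\B(X)$. Its uniform version, the UPFP, is recalled in Definition~\ref{def:upfp}. Both are studied systematically by Acuaviva and Kania \cite{AK}.

Among $C^*$-algebras, primariness is known for $C[0,1]$ by Lindenstrauss and Pe{\l}czy\'nski \cite{LP}, for many ordinal spaces by Alspach and Benyamini \cite{AB}, for the compact operators by Arazy \cite{Arazy}, for $\B(\ell_2)$ by Blower \cite{Blower}, and for $\ell_\infty/c_0$ under the Continuum Hypothesis by Drewnowski and Roberts \cite{DR}. Recently, A.~Acuaviva and P.~Acuaviva \cite{AA} showed that the UPFP passes from a separable space $E$ not containing $c_0$ to $C(K,E)$, for $K$ uncountable, compact and metrizable. All the separable $C^*$-algebras in the catalogue of primary spaces in \cite{AK} are of type~I, and we know of no earlier primariness theorem for a separable non-nuclear $C^*$-algebra.

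The standard non-nuclear examples are the reduced and full $C^*$-algebras $C^*_r(\F_n)$ and $C^*(\F_n)$ of the free groups. Arias \cite{Arias} proved that the algebras $C_r^*(\F_n)$, $2\leq n\leq\infty$, are all completely isomorphic. To our knowledge, it has remained open whether the resulting Banach space is primary. Our main result settles this, together with the same question for the full algebras.

\begin{theorem}\label{thm:main}
Let $2\leq n\leq\infty$, and let $A$ be $C_r^*(\F_n)$ or $C^*(\F_n)$. Then $A$ has the $(2+\varepsilon)$-primary factorisation property for every $\varepsilon>0$. Moreover, $A$ is isomorphic to $c_0(A)$, and $A$ is primary.
\end{theorem}

The operator $T=I_A/2$ shows that the number $2$ cannot be lowered. One half of the proof needs no assumption on the algebra.

\begin{theorem}\label{thm:local}
Let $A$ be a non-zero $C^*$-algebra, let $T\in\B(A)$, and let $\varepsilon>0$. There is a positive element $b\in A$ of norm one such that the operator $x\mapsto bxb$ factors through $T$ or through $I_A-T$ with constant $2+\varepsilon$.
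\end{theorem}

This already has a consequence for the ideals of $\B(A)$. It applies, for instance, to every $\mathrm{II}_1$ factor and to $C^*_r(\Gamma)$ for every $C^*$-simple group $\Gamma$.

\begin{corollary}
If $A$ is a simple unital $C^*$-algebra, then $\B(A)$ has a unique maximal ideal.
\end{corollary}

\begin{proof}
Let $T\in\B(A)$, and take $b$ from Theorem~\ref{thm:local}. By simplicity, $1=\sum_i r_ibs_i$ for finitely many $r_i,s_i\in A$. Hence
\[
    x=\sum_{i,j}r_i\,b(s_ixr_j)b\,s_j\qquad(x\in A),
\]
so $x\mapsto bxb$ belongs to no proper ideal of $\B(A)$. The same is therefore true of $T$ or of $I_A-T$. If there were two distinct maximal ideals, their sum would contain $I_A$, and we could find $T$ in the first with $I_A-T$ in the second.
\end{proof}

We also obtain the following examples. Here $\cZ$ denotes the Jiang--Su algebra \cite{JS}.

\begin{corollary}\label{cor:examples}
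The following spaces have the UPFP and are primary:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $C^*_r(\Gamma)$, whenever $\Gamma$ has a subgroup of finite index which is a direct product of finitely many, and at least one, countable non-abelian free groups;
\item $C(K,C_r^*(\F_n))$ and $C(K,C^*(\F_n))$, for $2\leq n\leq\infty$ and $K$ uncountable, compact and metrizable;
\item every separable simple unital $C^*$-algebra $A$ with $A\cong A\otimes\cZ$.
\end{enumerate}
\end{corollary}

Part (i) includes $\mathrm{SL}_2(\mathbb Z)$ and $\F_2\times\F_2$. The coefficient spaces in (ii) contain $c_0$, so they are outside the scope of \cite{AA}. Nuclearity is not assumed in (iii).

\subsection{Proof strategy and organisation}

Consider first $A=C[0,1]$. For an operator $T$ and a point $t$, the measure $T^*\delta_t$ is close, on a small neighbourhood of $t$, to its atom at $t$. Countably many choices of a neighbourhood and a scalar suffice to describe this at all points. By Baire's theorem, one choice works throughout some interval, where $T$ therefore acts almost as a scalar. The argument ends with the observation that every interval carries a copy of the whole space.

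Section~\ref{sec:local} carries out the first step in an arbitrary $C^*$-algebra. Points are replaced by pure states, and the atom at a pure state $\varphi$ is the value of $T^*\varphi$ at the support projection of $\varphi$. The use of a diagonal atom together with a countable covering is the technique of \cite[Section~3]{AA}, where it is applied to $C(K,E)$; see \cite{DR} for an earlier localisation argument in $\ell_\infty/c_0$. To turn estimates on an open set of pure states into norm estimates, we use Choquet's lemma on slices. This proves Theorem~\ref{thm:local}.

The second step asks that the identity factor through every compression $x\mapsto bxb$. We call this \emph{local reproducibility}; see Definition~\ref{def:lr}. By Proposition~\ref{prop:criterion}, it yields both the UPFP and the isomorphism with the $c_0$-sum. For $C^*(\F_\infty)$ it follows quickly from the universal property.

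The reduced algebra is harder. Voiculescu \cite{Voi} showed how to find free semicircular systems in corners of a free group factor, but $C^*_r(\F_n)$ has no non-trivial projections to cut by. In Section~\ref{sec:corners} we pass to the $C^*$-algebra $\cS$ of a free semicircular sequence and replace the projection by a partition of unity on an open interval. This gives a new semicircular sequence in a small corner of the von Neumann algebra. Its members need not lie in $\cS$, but they do so after multiplication by a compactly supported function, and the conditional expectation sends $\cS$ into the $C^*$-algebra which they generate. These two facts give the required factorisation. Section~\ref{sec:proof} completes the proofs.

\section{Notation and preliminary results}

Scalars are complex, and operators are bounded and linear. We write $\B(X)$ for the algebra of operators on $X$, and $X\simeq Y$ for isomorphism of Banach spaces. The symbol $\otimes$ between $C^*$-algebras is the minimal tensor product, and $A_+$ is the positive cone of $A$.

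\begin{definition}\label{def:upfp}
An operator $R$ \emph{factors through} an operator $T$ \emph{with constant $C$} if $R=UTV$ for some operators $U,V$ with $\norm U\norm V\leq C$. A Banach space $X$ has the \emph{$C$-primary factorisation property} if, for each $T\in\B(X)$, the identity $I_X$ factors with constant $C$ through one of $T$ and $I_X-T$. It has the \emph{UPFP} if this holds for some $C$.
\end{definition}

The UPFP is an isomorphic invariant \cite{AK}. We use Pe{\l}czy\'nski's decomposition method \cite{Pel} in the following form: if $X\simeq c_0(X)$, and each of $X$ and $Y$ is isomorphic to a complemented subspace of the other, then $X\simeq Y$.

For an element $c$ of a $C^*$-algebra $A$, put
\[
    M_c(x)=c^*xc\qquad(x\in A).
\]
Then $M_cM_d=M_{dc}$ and $\norm{M_c-M_d}_{\cb}\leq(\norm c+\norm d)\norm{c-d}$.

We say that $A$ is a \emph{retract} of a $C^*$-algebra $B$ if there are complete contractions $J\colon A\to B$ and $Q\colon B\to A$ with $QJ=I_A$. We write $A\sim B$ if each is a retract of the other. This is an equivalence relation, and it is compatible with $\otimes$.

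\subsection{Pure states}

Let $\mathsf Q(A)$ be the set of positive functionals on $A$ of norm at most one, with the weak$^*$ topology. It is compact and convex, and its extreme points are $0$ and the members of the pure state space $\mathsf P(A)$.

\begin{lemma}\label{lem:pure}
Let $A$ be a non-zero $C^*$-algebra and let $\varphi\in\mathsf P(A)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The support projection $p\in A^{**}$ of $\varphi$ satisfies $\varphi(p)=1$ and $pxp=\varphi(x)p$ for $x\in A$.
\item If $A$ is separable, then $\mathsf P(A)$ is Polish.
\item Every neighbourhood of $\varphi$ in $\mathsf Q(A)$ contains a set of the form $\{\psi\in\mathsf Q(A):\psi(h)>\alpha\}$, where $h=h^*\in A$, $\alpha\in\R$ and $\varphi(h)>\alpha$.
\item There is a net of positive contractions $e_i\in A$ such that $\varphi(e_i)=1$ and $\norm{e_ixe_i-\varphi(x)e_i^2}\to0$ for every $x\in A$.
\end{enumerate}
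\end{lemma}

\begin{proof}
For (i) and (ii), see \cite[Sections~3.13 and~4.3]{Ped}. Part (iii) is Choquet's lemma \cite[Proposition~25.13]{Choquet}, and (iv) is the excision theorem \cite[Proposition~2.2]{AAP}.
\end{proof}

\subsection{Reduced free products}

We refer to \cite{VDN} for free probability. Let $\mu$ denote integration against Lebesgue measure on $[0,1]$, and let $(\cS,\tau)$ be the reduced free product of a sequence of copies of $(C[0,1],\mu)$. Any two non-atomic probability measures of full support on compact intervals are carried to one another by a homeomorphism. Thus each free factor of $\cS$ is generated by a standard semicircular element. In particular, $\cS$ is $*$-isomorphic to the unital $C^*$-algebra generated by a free semicircular sequence on the full Fock space over $\ell_2$.

We need the following result of Choda \cite{Choda} and Blanchard--Dykema \cite[Theorem~2.2]{BD}. Let $\theta_i\colon A_i\to B_i$ be unital completely positive maps preserving given faithful states. Then there is a unital completely positive map $\theta$ between the reduced free products such that
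\[
    \theta(a_1\cdots a_m)=\theta_{i_1}(a_1)\cdots\theta_{i_m}(a_m)
\]
whenever the elements $a_j\in A_{i_j}$ are centred and consecutive indices are different.

\begin{lemma}[Change of model]\label{lem:models}
For $2\leq n\leq\infty$, we have $C^*_r(\F_n)\sim\cS$ and $C^*(\F_n)\sim C^*(\F_\infty)$.
\end{lemma}

\begin{proof}
Each of $\F_n$ and $\F_\infty$ embeds in the other. The reduced or full $C^*$-algebra of a subgroup is the range of a conditional expectation on the corresponding algebra of the group \cite[Section~2.5]{BO}. It therefore suffices to prove that $C^*_r(\F_\infty)\sim\cS$.

The algebra $C^*_r(\F_\infty)$ is the reduced free product of copies of $C(\T)$ with Haar measure. By the result just quoted, we need only show that $C(\T)$ and $C[0,1]$ are retracts of each other through unital, positive, state-preserving maps. Indeed, the composition of the two free product maps then fixes $1$ and all reduced words.

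In one direction, use $J\colon C[0,1]\to C(\T)$ and $Q\colon C(\T)\to C[0,1]$ given by
\[
    (Jf)(e^{\pm i\pi t})=f(t),\qquad (Qg)(t)=\tfrac12\bigl(g(e^{i\pi t})+g(e^{-i\pi t})\bigr)\qquad(0\leq t\leq1).
\]
In the other, replace $([0,1],\mu)$ by $[0,2]$ with the probability density $\min\{t,2-t\}$, and use the averaging construction
\begin{align*}
    (Jg)(t)&=g(e^{2\pi it})&&(0\leq t\leq2),\\
    (Qf)(e^{2\pi it})&=tf(t)+(1-t)f(t+1)&&(0\leq t\leq1).
\end{align*}
The last expression equals $f(1)$ at both endpoints, so $Qf\in C(\T)$. In both cases $QJ$ is the identity, and direct integration shows that the states are preserved.
\end{proof}

\subsection{Local reproducibility}

A factorisation has \emph{cb-constant} $C$ if its outer factors satisfy $\norm U_{\cb}\norm V_{\cb}\leq C$.

\begin{definition}\label{def:lr}
A non-zero $C^*$-algebra $A$ is \emph{locally reproducible} if, for every $b\in A_+$ of norm one and every $\varepsilon>0$, the identity $I_A$ factors through $M_b$ with cb-constant $1+\varepsilon$.
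\end{definition}

The following test lets us move from $b$ to a more convenient element.

\begin{lemma}[A comparison test]\label{lem:test}
Let $A$ be a non-zero $C^*$-algebra. Suppose that for every non-zero $d\in A_+$ and every $\varepsilon>0$ there are $c\in\overline{dA}$ and a positive contraction $k\in A$ such that $\norm{c^*c-k}\leq\varepsilon$ and $I_A$ factors through $M_k$ with cb-constant $1+\varepsilon$. Then $A$ is locally reproducible.
\end{lemma}

\begin{proof}
Let $b\in A_+$ have norm one, and let $0<\varepsilon<1/18$. Apply the hypothesis to $d=(b-(1-\varepsilon))_+$, obtaining $c$, $k$ and a factorisation $UM_kV=I_A$. Then $\norm c^2\leq1+\varepsilon\leq2$. The spectral projection of $b$ for $(1-\varepsilon,1]$ fixes $c$ on the left, so $\norm{bc-c}\leq\varepsilon\norm c$.

The element $e=c^*bc$ thus satisfies $\norm e\leq2$ and $\norm{e-k}\leq3\varepsilon$. Hence $\norm{M_e-M_k}_{\cb}\leq9\varepsilon$, and $G=UM_eV$ satisfies $\norm{G-I_A}_{\cb}\leq18\varepsilon$. Since $M_e=M_cM_bM_{c^*}$, we get
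\[
    I_A=(G^{-1}UM_c)\,M_b\,(M_{c^*}V).
\]
The cb-constant is at most $(1+\varepsilon)^3/(1-18\varepsilon)$, which tends to $1$ as $\varepsilon\to0$.
\end{proof}

\section{Localisation on a hereditary subalgebra}\label{sec:local}

Throughout this section, $A$ is a non-zero $C^*$-algebra. We begin by isolating the atom of a functional at a pure state.

\begin{lemma}[The atom at a pure state]\label{lem:atom}
Let $\varphi\in\mathsf P(A)$, $\psi\in A^*$ and $\eta>0$. There are a positive contraction $a\in A$ and $\lambda\in\C$ such that
\[
    \norm{\psi\circ M_a-\lambda\varphi}<\eta,\qquad \norm{\varphi\circ M_a-\varphi}<\eta.
\]
\end{lemma}

\begin{proof}
Let $p$ be the support projection of $\varphi$. By Kaplansky's density theorem, there is a net of positive contractions $a_i\in A$ converging $\sigma$-strongly to $p$ in $A^{**}$. If $\omega$ is a state and $\norm x\leq1$, the Cauchy--Schwarz inequality gives
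\begin{align*}
    |\omega(a_ixa_i-pxp)|&\leq|\omega((a_i-p)xa_i)|+|\omega(px(a_i-p))|\\
    &\leq2\,\omega((a_i-p)^2)^{1/2}.
\end{align*}
By Lemma~\ref{lem:pure}(i), it follows that $\omega\circ M_{a_i}\to\omega(p)\varphi$ in norm. The same holds for every $\omega\in A^*$, because the states span $A^*$. Apply this to $\psi$ and to $\varphi$, with $\lambda=\psi(p)$.
\end{proof}

Next we show that an open set of pure states controls the norm of a compression.

\begin{lemma}[Norming by an open set]\label{lem:norming}
Let $W$ be a non-empty open subset of $\mathsf P(A)$. There are $b,c\in A_+$ of norm one such that $cb=b$ and
\[
    \norm{cyc}\leq2\sup_{\varphi\in W}|\varphi(y)|\qquad(y\in A).
\]
\end{lemma}

\begin{proof}
Write $W=W'\cap\mathsf P(A)$, where $W'$ is open in $\mathsf Q(A)$ and $0\notin W'$. Fix $\varphi_0\in W$. By Lemma~\ref{lem:pure}(iii), there are $h=h^*$ and $\alpha$ with
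\[
    \varphi_0\in\{\psi\in\mathsf Q(A):\psi(h)>\alpha\}\subseteq W'.
\]
Since $0\notin W'$, we have $\alpha\geq0$. The maximum $\beta$ of the spectrum of $h$ exceeds $\alpha$. Choose continuous $f,g\colon\R\to[0,1]$ vanishing on $(-\infty,\alpha]$, with $g(\beta)=1$ and $fg=g$. Put $c=f(h)$ and $b=g(h)$.

Let $\pi$ be an irreducible representation, let $\xi$ be a unit vector, and set $\zeta=\pi(c)\xi$. If $\zeta\neq0$, then the spectral measure of $\pi(h)$ at $\zeta$ is concentrated on $(\alpha,\infty)$. The pure state defined by $\zeta/\norm\zeta$ therefore belongs to $W$. As $\norm\zeta\leq1$, in all cases
\[
    |\langle\pi(cyc)\xi,\xi\rangle|=|\langle\pi(y)\zeta,\zeta\rangle|\leq\sup_{\varphi\in W}|\varphi(y)|.
\]
The norm of a Hilbert space operator is at most twice its numerical radius. Taking the supremum over $\pi$ finishes the proof.
\end{proof}

\begin{proposition}[Localisation]\label{prop:local}
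Let $T\in\B(A)$ and $\eta>0$. There are positive contractions $a,b,c\in A$ and $\lambda\in\C$ such that $\norm b=1$, $cb=b$, and
\begin{equation}\label{eq:local}
    \norm{M_c(TM_a-\lambda I_A)}\leq\eta,\qquad\norm{M_c(M_a-I_A)}\leq\eta.
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $A$ is separable. Let $a$ run through a countable dense set of positive contractions and $\lambda$ through a countable dense subset of $\C$. Define $F_{a,\lambda}$ to be the set of $\varphi\in\mathsf P(A)$ such that
\[
    \norm{\varphi\circ(TM_a-\lambda I_A)}\leq\eta/2,\qquad\norm{\varphi\circ(M_a-I_A)}\leq\eta/2.
\]
These sets are closed, since the dual norm is weak$^*$ lower semicontinuous. They cover $\mathsf P(A)$, by Lemma~\ref{lem:atom} applied to $\psi=\varphi\circ T$ and $\eta/2$. By Lemma~\ref{lem:pure}(ii) and Baire's theorem, some $F_{a,\lambda}$ contains a non-empty open set $W$. Take $b$ and $c$ from Lemma~\ref{lem:norming}. Its estimate, applied to $y=(TM_a-\lambda I_A)x$ and to $y=(M_a-I_A)x$, gives \eqref{eq:local}.

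For general $A$, choose recursively non-zero separable $C^*$-subalgebras $A_1\subseteq A_2\subseteq\cdots$ with two properties. First, $T(A_m)\subseteq A_{m+1}$. Second, for all $(a,c,\lambda)$ in a countable dense subset of $A_m\times A_m\times\C$, restriction to $A_{m+1}$ does not change the norm of either operator in \eqref{eq:local}. Each step requires adjoining only countably many elements.

The closure $A_\infty$ of their union is separable and $T$-invariant. The two operators depend norm-continuously on $(a,c,\lambda)$. Hence their norms on $A_\infty$ and on $A$ agree for all $a,c\in A_\infty$ and $\lambda\in\C$. Now apply the separable case to $T|_{A_\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Choose $0<\eta<1/4$ with $2/(1-4\eta)\leq2+\varepsilon$, and apply Proposition~\ref{prop:local}. Put $(T_0,\lambda_0)=(T,\lambda)$ and $(T_1,\lambda_1)=(I_A-T,1-\lambda)$. By \eqref{eq:local},
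\[
    \norm{M_c(T_\sigma M_a-\lambda_\sigma I_A)}\leq2\eta\qquad(\sigma=0,1).
\]
Fix $\sigma$ with $|\lambda_\sigma|\geq1/2$. Then $R=\lambda_\sigma^{-1}M_cT_\sigma M_a-M_c$ has norm at most $4\eta$. Since $M_bM_c=M_b$, we have $M_b(I_A+R)=\lambda_\sigma^{-1}M_bT_\sigma M_a$. Therefore
\[
    M_b=\lambda_\sigma^{-1}M_b\,T_\sigma\,M_a(I_A+R)^{-1},
\]
which is a factorisation with constant $2/(1-4\eta)$.
\end{proof}

Local reproducibility also supplies the hypothesis of the decomposition method.

\begin{lemma}[Stability under $c_0$-sums]\label{lem:c0}
If $A$ is separable, infinite-dimensional and locally reproducible, then $A\simeq c_0(A)$.
\end{lemma}

\begin{proof}
Being infinite-dimensional, $A$ contains pairwise orthogonal positive elements $d_m$, $m\in\N$, of norm one. Choose pure states $\varphi_m$ with $\varphi_m(d_m)=1$, so that $d_m$ fixes the GNS vector of $\varphi_m$. After passing to a subsequence, $\varphi_m\to\varphi$ weak$^*$ for some $\varphi\in\mathsf Q(A)$.

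Let $(y_j)$ be dense in $A$. By Lemma~\ref{lem:pure}(iv), there are positive contractions $e_m$ with $\varphi_m(e_m)=1$ and
\[
    \norm{e_md_my_jd_me_m-\varphi_m(y_j)e_m^2}<1/m\qquad(j\leq m).
\]
Put $c_m=d_me_m$. This contraction fixes the GNS vector of $\varphi_m$, so $\norm{c_m}=1$. Also $c_l^*c_m=0$ for $l\neq m$, and
\begin{equation}\label{eq:excise}
    \norm{c_m^*yc_m-\varphi(y)e_m^2}\longrightarrow0\qquad(y\in A).
\end{equation}
Choose $U_m,V_m\in\B(A)$ with $U_mM_{c_m^*c_m}V_m=I_A$, $\norm{U_m}\leq2$ and $\norm{V_m}\leq1$. Define
\[
    J\bigl((x_m)_m\bigr)=\sum_m c_mV_m(x_m)c_m^*,\qquad
    Qy=\bigl(U_m(c_m^*yc_m-\varphi(y)e_m^2)\bigr)_m.
\]
The summands lie in the pairwise orthogonal subalgebras $\overline{d_mAd_m}$, so $J$ is a contraction from $c_0(A)$ to $A$. By \eqref{eq:excise}, $Q$ is an operator from $A$ to $c_0(A)$.

For $l\neq m$, the state $\varphi_l$ vanishes on $\overline{d_mAd_m}$. Hence so does $\varphi$, and $\varphi\circ J=0$. It follows that $QJ=I_{c_0(A)}$. Thus each of $A$ and $c_0(A)$ is isomorphic to a complemented subspace of the other, and the decomposition method applies to $X=c_0(A)$.
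\end{proof}

\begin{proposition}[A criterion for primariness]\label{prop:criterion}
Let $A$ be separable, infinite-dimensional and locally reproducible, and let $B\sim A$. Then $B$ has the $(2+\varepsilon)$-primary factorisation property for every $\varepsilon>0$. Moreover, $B\simeq A\simeq c_0(B)$, and $B$ is primary.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:local} and Definition~\ref{def:lr}, $A$ has the $(2+\varepsilon)$-primary factorisation property for every $\varepsilon>0$. Let $J\colon A\to B$ and $Q\colon B\to A$ be contractions with $QJ=I_A$. For $T\in\B(B)$ we have $I_A-QTJ=Q(I_B-T)J$. So $I_A$ factors through $T$ or $I_B-T$ with constant $2+\varepsilon$. The same is true of $I_B$, which factors through $I_A$ with constant one.

Lemma~\ref{lem:c0} and the decomposition method give $B\simeq A\simeq c_0(B)$. Finally, if $P$ is a projection on $B$ through which $I_B$ factors, then $PB$ contains a complemented copy of $B$, and hence $PB\simeq B$. For any projection, this applies to it or to its complement.
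\end{proof}

\section{Semicircular systems in small corners}\label{sec:corners}

We now prove that $\cS$ is locally reproducible. Single out one free factor $D=C[0,1]$ of $\cS$, and index semicircular generators of the remaining factors as $(s_\gamma)_{\gamma\in\N^2}$. We use the Fock space model of operator-valued semicircular systems; see Shlyakhtenko \cite{Shl}. With $H=L_2[0,1]$, put
\[
    \cF=\bigoplus_{m\geq0}H\otimes\bigl(\ell_2(\N^2)\otimes H\bigr)^{\otimes m}.
\]
We call the $m$th summand \emph{level} $m$, and write $\Omega$ for the constant function $1$ in level zero. Let $D$ act by multiplication on the first leg, and set $\ell_\gamma\xi=1\otimes e_\gamma\otimes\xi$. Then $\ell_\gamma^*$ vanishes on level zero, and
\begin{equation}\label{eq:fock}
    \ell_\gamma^*f\ell_{\gamma'}=\delta_{\gamma\gamma'}\,\mu(f)I_{\cF}\qquad(f\in D).
\end{equation}

Split each copy of $H$ into the constants and their orthogonal complement, and delete the constant legs. This identifies $(\cF,\Omega)$ with the free product of $(H,1)$ and the full Fock space over $\ell_2(\N^2)$, and identifies the above actions with the free product actions. We may therefore regard $\cF$ as the GNS space of $(\cS,\tau)$, with $s_\gamma=\ell_\gamma+\ell_\gamma^*$. The vector $\Omega$ defines a faithful normal trace $\tau$ on $\cM=\cS''$.

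The first estimate is a standard consequence of freeness.

\begin{lemma}[Free compression]\label{lem:compression}
Let $y\in C^*(1,s_\gamma:\gamma\in\N^2)$ and $k\in D$ be positive contractions. Then
\[
    \norm{kyk-\tau(y)k^2}\leq2\mu(k^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $P$ be the projection onto the vectors whose first leg is constant. Then $\norm{kP}=\mu(k^2)^{1/2}$ and $(1-P)\ell_\gamma=0$. By \eqref{eq:fock}, a polynomial in the $s_\gamma$ is the sum of its trace and a linear combination of products which begin with some $\ell_\gamma$ or end with some $\ell_\gamma^*$. By density, $y^\circ=y-\tau(y)1$ satisfies $(1-P)y^\circ(1-P)=0$. Hence
\[
    ky^\circ k=kPy^\circ k+k(1-P)y^\circ Pk.
\]
Since $\norm{y^\circ}\leq1$, each term has norm at most $\mu(k^2)^{1/2}$.
\end{proof}

The next proposition is the main construction. It places a complemented copy of $\cS$ over an arbitrarily short interval.

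\begin{proposition}[Reproduction over an interval]\label{prop:interval}
Let $O\subseteq(0,1)$ be a non-empty open interval, of length $|O|$, and let $g\in C_c(O)$ satisfy $0\leq g\leq1$. There are complete contractions $J,Q\colon\cS\to\cS$ such that
\[
    QJ=\frac{\mu(g)}{|O|}\,I_{\cS},
\]
and $M_kJ=J$ for every $k\in D$ which equals $1$ on $O$.
\end{proposition}

\begin{proof}
Let $p\in\cM$ be the indicator function of $O$, and put $\Omega_p=|O|^{-1/2}p\Omega$. This vector defines the normalised trace on $p\cM p$, and so is separating for $p\cM p$.

\smallskip\noindent\emph{Step 1: a semicircular sequence in $p\cM p$.}
Choose a partition of unity $(g_n)_{n\in\N}$ on $O$ consisting of non-zero functions in $C_c(O)_+$, such that each compact subset of $O$ meets only finitely many of their supports. Set
\[
    f_n=\mu(g_n)^{-1/4}g_n^{1/2},\qquad v_{i,n}=f_n\ell_{(i,n)}f_n\qquad(i,n\in\N).
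\]
The normalisation gives $\mu(f_n^2)f_n^2=g_n$. Thus, by \eqref{eq:fock},
\[
    v_{i,n}^*v_{j,m}=\delta_{ij}\delta_{nm}\,g_n.
\]
Since $\sum_ng_n=p$ strongly, the series $L_i=\sum_nv_{i,n}$ converges strongly, and
\[
    L_i=pL_ip,\qquad L_i^*L_j=\delta_{ij}p,\qquad L_i^*\Omega_p=0.
\]
Put
\begin{equation}\label{eq:X}
    X_i=L_i+L_i^*=\sum_nf_ns_{(i,n)}f_n.
\end{equation}
The series converges in the weak operator topology, so $X_i\in p\cM p$.

For a finite word $w=i_1\cdots i_m$ in $\N$, put $\xi_w=L_{i_1}\cdots L_{i_m}\Omega_p$, with $\xi_\varnothing=\Omega_p$. The relations above show that these vectors are orthonormal. Their closed span $\cK$ reduces every $L_i$, and on $\cK$ the $L_i$ are the creation operators of the full Fock space over $\ell_2$. Restriction to $\cK$ is injective on $C^*(p,X_i:i\in\N)$, because $\Omega_p$ is separating. Consequently there is a $*$-isomorphism
\[
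    \pi\colon\cS\longrightarrow C^*(p,X_i:i\in\N),\qquad\pi(1)=p.
\]
By a polynomial in the $X_i$ we mean an element of the algebra generated by $p$ and the $X_i$. The identity $\xi_{iw}=X_i\xi_w-L_i^*\xi_w$ shows, by induction on the length, that each $\xi_w$ is the image of $\Omega_p$ under such a polynomial. In particular, $\cK=\overline{\pi(\cS)\Omega_p}$.

\smallskip\noindent\emph{Step 2: the embedding.}
We claim that $h\pi(x)\in\cS$ for all $h\in C_c(O)$ and $x\in\cS$. Only finitely many of the products $hf_n$ are non-zero. By \eqref{eq:X}, it follows that $hX_i\in\cS$, and that $hX_i=hX_ih'$ for any $h'\in C_c(O)$ which equals $1$ on the supports of these finitely many $f_n$. Hence
\[
    hX_{i_1}X_{i_2}\cdots X_{i_m}=(hX_{i_1})(h'X_{i_2}\cdots X_{i_m})
\]
for a suitable $h'\in C_c(O)$. Induction on $m$, starting with $hp=h$, proves the claim when $\pi(x)$ is a polynomial in the $X_i$. The general case follows by continuity.

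We may therefore define a complete contraction $J\colon\cS\to\cS$ by
\[
    Jx=g\,\pi(x).
\]
Its range lies in $p\cM p$. Thus $M_kJ=J$ whenever $k=1$ on $O$.

\smallskip\noindent\emph{Step 3: the left inverse.}
Let $E$ be the trace-preserving conditional expectation of $p\cM p$ onto the weak closure of $\pi(\cS)$. If $P_{\cK}$ is the orthogonal projection onto $\cK$, then
\begin{equation}\label{eq:E}
    E(z)\Omega_p=P_{\cK}z\Omega_p\qquad(z\in p\cM p).
\end{equation}
We claim that $E(pyp)\in\pi(\cS)$ for every $y\in\cS$.

By continuity, we may assume that $y$ lies in the algebra generated by $D$ and the $s_\gamma$. Choose $m$ so that $y$ is a sum of products, each containing at most $m$ factors $s_\gamma$, all with $\gamma\in\{1,\dots,m\}\times\N$. The vector $pyp\,\Omega_p$ then lies in the sum of the levels $0,\dots,m$, and all its $\ell_2(\N^2)$-legs lie in $\ell_2(\{1,\dots,m\}\times\N)$.

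On the other hand, $\xi_{i_1\cdots i_r}$ lies in level $r$, and its $j$th $\ell_2(\N^2)$-leg lies in $\ell_2(\{i_j\}\times\N)$. It is therefore orthogonal to $pyp\,\Omega_p$ unless $r\leq m$ and $i_1,\dots,i_r\leq m$. So $P_{\cK}pyp\,\Omega_p$ is a finite linear combination of the $\xi_w$. By Step~1, it equals $z\Omega_p$ for some polynomial $z$ in the $X_i$. Since $\Omega_p$ is separating, \eqref{eq:E} gives $E(pyp)=z$, proving the claim.

Thus $Qy=\pi^{-1}(E(pyp))$ defines a unital completely positive map on $\cS$. The vector $g\Omega_p$ lies in level zero, so \eqref{eq:E} gives $E(g)=\mu(g)|O|^{-1}p$. By the module property of $E$,
\[
    QJx=\pi^{-1}\bigl(E(g)\pi(x)\bigr)=\frac{\mu(g)}{|O|}\,x\qquad(x\in\cS).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:S}
The algebra $\cS$ is locally reproducible.
\end{proposition}

\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:test}. Let $d\in\cS_+$ be non-zero and let $\varepsilon>0$. We may assume that $\norm d\leq1$. Put $t=\tau(d^2)>0$. Choose a positive contraction $y$, belonging to the $C^*$-algebra generated by finitely many free factors, with $\norm{y-d^2}\leq\varepsilon t/3$. Take $D$ to be a free factor different from these.

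Choose a positive contraction $k\in D$ which equals $1$ on a non-empty open interval $O\subseteq(0,1)$ and satisfies $2\mu(k^2)^{1/2}\leq\varepsilon t/3$. By Lemma~\ref{lem:compression},
\[
    \norm{kd^2k-tk^2}\leq\norm{d^2-y}+\norm{kyk-\tau(y)k^2}+|\tau(y)-t|\leq\varepsilon t.
\]
Hence $c=t^{-1/2}dk\in d\cS$ satisfies $\norm{c^*c-k^2}\leq\varepsilon$.

Finally, take $g\in C_c(O)$ with $0\leq g\leq1$ and $|O|\leq(1+\varepsilon)\mu(g)$. Proposition~\ref{prop:interval} gives
\[
    \frac{|O|}{\mu(g)}\,QM_{k^2}J=I_{\cS}.
\]
Thus $I_{\cS}$ factors through $M_{k^2}$ with cb-constant $1+\varepsilon$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For the full algebras we need one more lemma.

\begin{lemma}[Infinite powers]\label{lem:powers}
Let $A$ be the unital full free product, or the minimal tensor product, of a sequence of copies of a non-zero unital $C^*$-algebra. Then $A$ is locally reproducible.
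\end{lemma}

\begin{proof}
Let $A_N$ be the $C^*$-subalgebra generated by the first $N$ copies. Given $b\in A_+$ of norm one and $0<\varepsilon<1/2$, choose $N$ and a positive $b_0\in A_N$ of norm one with $\norm{b-b_0}\leq\varepsilon$. Let $V$ be the endomorphism of $A$ which shifts the copies by $N$. There is a unital $*$-homomorphism $\rho\colon A\to A_N\otimes A$ such that
\[
    \rho(x)=x\otimes1\quad(x\in A_N),\qquad\rho(Vx)=1\otimes x\quad(x\in A).
\]
For the free product it is given by the universal property, and for the tensor product it is the canonical isomorphism.

Choose a state $\varphi$ on $A_N$ with $\varphi(b_0^2)=1$, and put $U=(\varphi\otimes I_A)\rho$. Then $U$ and $V$ are complete contractions, and $UM_{b_0}V=I_A$. Hence $\norm{UM_bV-I_A}_{\cb}\leq2\varepsilon$. Inverting $UM_bV$, we factor $I_A$ through $M_b$ with cb-constant $(1-2\varepsilon)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
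The algebra $\cS$ is locally reproducible by Proposition~\ref{prop:S}. So is $C^*(\F_\infty)$, by Lemma~\ref{lem:powers}, since it is the unital full free product of a sequence of copies of $C(\T)$. Both are separable and infinite-dimensional. By Lemma~\ref{lem:models},
\[
    C^*_r(\F_n)\sim\cS,\qquad C^*(\F_n)\sim C^*(\F_\infty)\qquad(2\leq n\leq\infty).
\]
All the assertions now follow from Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{Further examples}

We use two standard facts. The first is Kirchberg's slice lemma \cite[Lemma~4.1.9]{Ror}. If $d\in(A\otimes B)_+$ is non-zero, there is a non-zero $z\in A\otimes B$ such that $zz^*\in\overline{d(A\otimes B)d}$ and $z^*z=a\otimes e$ for some $a\in A_+$ and $e\in B_+$. Note that then $z\in\overline{d(A\otimes B)}$.

The second is Glimm's lemma \cite[Proposition~4.10]{KR}. A $C^*$-algebra with an irreducible representation of dimension at least $n$ receives a non-zero $*$-homomorphism from the cone over the $n\times n$ matrices. In particular, it contains $w_1,\dots,w_n$ and a positive $h$ of norm one such that $w_i^*w_j=\delta_{ij}h$.

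\begin{lemma}[Tensor products]\label{lem:tensor}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A$ and $B$ are locally reproducible, then so is $A\otimes B$.
\item If $A$ is simple and unital and $A\cong A\otimes\cZ$, then $A$ is locally reproducible.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:test} to $A\otimes B$, with $B=\cZ$ in (ii). Given $d$, take $z$, $a$ and $e$ from the slice lemma, normalised so that $\norm a=\norm e=1$.

For (i), use $c=z$ and $k=a\otimes e$. Since $M_k=M_a\otimes M_e$, the tensor product of completely bounded factorisations for $A$ and for $B$ is a factorisation of the required kind.

For (ii), simplicity gives $r_1,\dots,r_n\in A$ with $\sum_jr_j^*ar_j=1$. The algebra $\cZ$ is simple, unital and infinite-dimensional, so its hereditary subalgebra generated by $(e-\frac12)_+$ has an infinite-dimensional irreducible representation. Choose $w_1,\dots,w_n$ and $h$ in this subalgebra by Glimm's lemma. Let $f\in C[0,1]$ satisfy $f(t)=t^{-1/2}$ for $t\geq1/2$. Then $ef(e)^2w_j=w_j$, and therefore
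\[
    c=z\sum_{j=1}^nr_j\otimes f(e)w_j\qquad\text{satisfies}\qquad c^*c=1\otimes h.
\]
Fix a $*$-isomorphism $\theta\colon A\otimes\cZ\to A$ and a state $\psi$ on $\cZ$ with $\psi(h^2)=1$. The complete contractions $Vx=\theta(x)\otimes1$ and $U=\theta^{-1}(I_A\otimes\psi)$ satisfy $UM_{1\otimes h}V=I_{A\otimes\cZ}$. So we may take $k=1\otimes h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(i) Let $\Lambda=\F_{n_1}\times\dots\times\F_{n_r}$ have finite index $m$ in $\Gamma$. By Lemma~\ref{lem:models}, $C^*_r(\Lambda)\sim\cS^{\otimes r}$, and the latter is locally reproducible by Proposition~\ref{prop:S} and Lemma~\ref{lem:tensor}(i). Thus Proposition~\ref{prop:criterion} applies to $C^*_r(\Lambda)$. Let $E_\Lambda$ be the conditional expectation onto $C_r^*(\Lambda)$, and let $u_1,\dots,u_m$ be the unitaries corresponding to representatives of the right cosets. The expansion $x=\sum_jE_\Lambda(xu_j^*)u_j$ shows that
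\[
    C^*_r(\Gamma)\simeq C^*_r(\Lambda)^m\simeq C^*_r(\Lambda).
\]

(ii) Let $B$ be $C^*_r(\F_n)$ or $C^*(\F_n)$, and let $\Delta$ be the Cantor set. Milutin's theorem \cite{Mil} gives $C(K)\simeq C(\Delta)$. Taking injective tensor products with $B$, we obtain $C(K,B)\simeq C(\Delta,B)=C(\Delta)\otimes B$. The algebra $C(\Delta)$ is the infinite tensor power of $\C^2$, so it is locally reproducible by Lemma~\ref{lem:powers}. Now $C(\Delta)\otimes B\sim C(\Delta)\otimes A$, where $A$ is $\cS$ or $C^*(\F_\infty)$. Apply Lemma~\ref{lem:tensor}(i) and Proposition~\ref{prop:criterion}.

(iii) Combine Lemma~\ref{lem:tensor}(ii) with Proposition~\ref{prop:criterion}.
\end{proof}

\end{document}
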